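\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\RS}{\mathfrak R}
\newcommand{\bd}{\boldsymbol\Delta}
\newcommand{\z}{\boldsymbol z}
\newcommand{\s}{\boldsymbol s}
\newcommand{\x}{\boldsymbol x}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\sg}{\mathsf g}
\newcommand{\sd}{\mathsf d}
\newcommand{\ic}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\begin{document}

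\title{Symmetric Contours and Szeg\H{o}'s Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diagonal multipoint Pad\'e approximants to Cauchy transforms of complex measures on contours that are symmetric with respect to the interpolation scheme. Yattselev obtained their strong asymptotics for non-vanishing densities in a fractional Sobolev class, along subsequences on which a Jacobi inversion problem does not degenerate. We remove both restrictions. Continuity of the density suffices for every symmetric scheme. Wherever the scheme respects the Schwarz reflection in the contour (for classical Pad\'e approximants, everywhere except at the junctions), it is enough that the measure satisfy Szeg\H{o}'s condition and that its argument oscillate locally by less than $\pi$; a singular part is allowed there. The asymptotics hold along the full sequence of indices, and the number of spurious poles does not exceed the genus $g$ of the underlying Riemann surface. Examples show that none of the conditions on the measure can be dropped and that $\pi$ and $g$ are optimal.
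\end{abstract}

\maketitle

\section{Introduction}

Rational interpolants with free poles are computed by linear algebra, but it is hard to predict where their poles go. For functions with branch points the answer was found by Stahl \cite{St86,St97} for classical Pad\'e approximants and by Gonchar and Rakhmanov \cite{GR87} for multipoint ones. Almost all the poles approach a \emph{symmetric contour}, and the approximants converge in capacity in its complement. This theory determines the $n$-th root of the error and leaves room for $o(n)$ stray, or \emph{spurious}, poles. To say more, one needs strong asymptotics of the denominators, which are non-Hermitian orthogonal polynomials.

For a positive measure on a segment, strong asymptotics require only that the logarithm of the density be integrable. This is Szeg\H{o}'s theorem \cite{Sz}. For complex measures on symmetric contours, the results known to us assume smoothness of the density. The widest class of contours and schemes was treated by Yattselev \cite{Y18}. He assumed that the logarithm of the density lies in $W_p^{1-1/p}$ with $p>4$, which forces H\"older continuity of order greater than $1/2$. He also had to assume that certain divisors stay non-degenerate along a subsequence of indices, and he left open whether such a subsequence exists for general schemes.

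Below we prove a Szeg\H{o} theorem in the setting of \cite{Y18}, with no smoothness assumption and for all indices; see Section~\ref{ssec:AA}. We also show that the subsequence required in \cite{Y18} need not exist, and that our conditions on the measure cannot be dropped; see Section~\ref{ssec:sharp}.

We use no matrix Riemann--Hilbert problem. Every limit point of the normalized denominators and remainders is shown to solve a scalar boundary value problem on a Riemann surface, and the main task is to prove that the limit is not zero. The scalar problem goes back to Nuttall \cite{NS77,Nut90} and Suetin \cite{Su00}. Compactness arguments of operator-theoretic type were brought to this subject by Magnus \cite{Mag87} and by Baratchart and Yattselev \cite{BY09}. Of our two local estimates, one is the familiar freezing of a coefficient in a singular integral equation. The other is a quantitative form of the reflection of a polynomial across the contour, a device of Stahl \cite{St86} and Gonchar and Rakhmanov \cite{GR87}.

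\section{Multipoint Pad\'e Approximants}

Let $\Delta\subset\C$ be a compact set with connected complement $D:=\overline\C\setminus\Delta$. Given a finite complex measure $\sigma$ on $\Delta$, put
\[
f(z)=f_\sigma(z):=\frac1{2\pi\ic}\int\frac{d\sigma(t)}{t-z},\qquad z\in D.
\]
An interpolation scheme is a sequence $\VV=\{V_{2n}\}$ of multisets $V_{2n}=\{v_{2n,i}\}_{i=1}^{2n}\subset D$. We write $v_{2n}$ for the monic polynomial whose zeros are the finite points of $V_{2n}$. The classical scheme $\VV_\infty$ has all its points at infinity.

\begin{definition}
The $n$-th diagonal multipoint Pad\'e approximant to $f$ is $p_n/q_n$, where $p_n$ and $q_n\not\equiv0$ are polynomials of degree at most $n$ such that
\begin{equation}\label{Rn}
R_n:=(q_nf-p_n)/v_{2n}
\end{equation}
is holomorphic in $D$ and $R_n(z)=O(z^{-n-1})$ as $z\to\infty$.
\end{definition}

Such a pair exists, and the ratio $p_n/q_n$ does not depend on its choice. Our results apply to every choice. When counting zeros of $q_n$, we regard infinity as a zero of multiplicity $n-\deg q_n$. Throughout, $C$ and $c$ denote positive constants independent of $n$, and $\asymp$ denotes a two-sided estimate with such constants.

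\section{Main Results}

We describe the contours first, then the measures and the comparison functions. The asymptotic formulae follow, and the last subsection concerns their sharpness.

\subsection{Symmetric Contours}

Let $E=\{e_0,\dots,e_{2g+1}\}$ be distinct points of $\C$ and let $\RS$ be the Riemann surface of $w^2=\prod_{e\in E}(z-e)$. Its genus is $g$. Points of $\RS$ over $z$ are denoted by $\z$, the projection by $\pi$, and the sheet interchange by $\z\mapsto\z^*$. We put $\RS^\circ:=\RS\setminus\pi^{-1}(\infty)$.

From now on $\Delta\supset E$ is a finite union of Jordan arcs that are $C^1$ up to their endpoints and meet only at endpoints. We assume that $D$ is connected and that $w$ has a branch $w(z)\sim z^{g+1}$ in $D$ that changes sign across every arc. Then $\bd:=\pi^{-1}(\Delta)$ splits $\RS$ into two copies $D^{(0)},D^{(1)}$ of $D$. We write $z^{(i)}$ for the lift of $z$ to $D^{(i)}$, so that $w(z^{(i)})=(-1)^iw(z)$.

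Let $g_D(\cdot,v)$ be the Green function of $D$. Let $\sg(\cdot,v)$ be the harmonic function on $\RS\setminus\pi^{-1}(v)$ such that $\sg(\z^*,v)=-\sg(\z,v)$ and $\sg(z^{(0)},v)-g_D(z,v)$ is bounded near $v$. Set
\[
\sg_n:=\sum_{i=1}^{2n}\sg(\cdot,v_{2n,i}),\qquad G_n:=\sum_{i=1}^{2n}g_D(\cdot,v_{2n,i}),\qquad M_n:=|v_{2n}|^{1/2}e^{G_n/2}.
\]
The function $M_n$ is positive and continuous in $\C$, and grows like $|z|^n$.

\begin{definition}[{\cite[Definition~3.2]{Y18}}]
The contour $\Delta$ is symmetric with respect to $\VV$ if the functions $\sg_n$ are uniformly bounded on $\bd$ and tend to $+\infty$ locally uniformly in $D^{(0)}$.
\end{definition}

We assume this symmetry throughout. By the maximum principle,
\begin{equation}\label{gG}
|\sg_n(z^{(0)})-G_n(z)|\le C\quad\text{in }D,\qquad G_n\to\infty\quad\text{locally uniformly in }D.
\end{equation}

\begin{definition}\label{def:refl}
A point $x\in\Delta$ is a \emph{reflection point} if there is a conformal map $\psi$ of a neighborhood $U$ of $x$ onto a disk centered at $\psi(x)=0$ such that $\psi(\Delta\cap U)$ is the real diameter or the non-negative radius, and
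\begin{equation}\label{refl}
G_n(\hat z)\le G_n(z)+C,\qquad z\in U\setminus\Delta,\quad n\in\N,
\end{equation}
where $\hat z:=\psi^{-1}\big(\overline{\psi(z)}\big)$.
\end{definition}

Reflection points form a relatively open subset of $\Delta$. Here are two basic cases.
\begin{itemize}
\item If $\Delta\subset\R$ and the sets $V_{2n}$ are conjugate-symmetric, then every point of $\Delta$ is a reflection point, even if the scheme accumulates on $\Delta$.
\item If $\VV=\VV_\infty$, then every point other than a junction of three or more arcs is a reflection point. Indeed, over such a point the zero set $\bd$ of $\sg(\cdot,\infty)$ has only two branches, so $\sg(\cdot,\infty)=\operatorname{Im}\zeta$ in a local coordinate $\zeta$. Take $\psi=\zeta$, or $\psi=\zeta^2$ at a point of $E$. The same argument applies when $V_{2n}$ consists of copies of one finite set and a bounded number of points separated from $\Delta$.
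\end{itemize}

\subsection{Nuttall--Szeg\H{o} Functions}

Orient the arcs of $\Delta$ and write
\[
dt/w_+(t)=\tau(t)\,d\lambda(t),\qquad d\lambda:=|dt/w_+(t)|,\quad|\tau|=1.
\]
The function $\tau$ does not depend on the orientation, and it is continuous on $\Delta$ near every reflection point.

\begin{definition}\label{def:adm}
A measure $\sigma$ is \emph{admissible} if $d\sigma=e^{\ic\theta}\tau\,d\mu$, where $\theta$ is a bounded real Borel function, $d\mu=\mu'd\lambda+d\mu_s$ is a finite positive measure on $\Delta$ with singular part $\mu_s$, and
\begin{itemize}
\item[(a)] $\int\log\mu'\,d\lambda>-\infty$;
\item[(b)] every reflection point has a neighborhood on which $\sup\theta-\inf\theta<\pi$;
\item[(c)] every other point of $\Delta$ lies outside the support of $\mu_s$, and the function $\log\rho:=\log\mu'+\ic\theta$ is finite and continuous at it.
\end{itemize}
\end{definition}

The absolutely continuous part of $\sigma$ is $\rho\,dt/w_+$. Since $\Delta$ does not separate the plane, a continuous non-vanishing function on $\Delta$ has a continuous logarithm. Hence \emph{$\rho\,dt/w_+$ is admissible for every symmetric scheme whenever $\rho$ is continuous and non-vanishing.} The Szeg\H{o} function of an admissible measure is
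\[
S(z):=\exp\left\{\frac{w(z)}{2\pi\ic}\int_\Delta\frac{\log\rho(t)}{t-z}\frac{dt}{w_+(t)}\right\},\qquad z\in D\setminus\{\infty\}.
\]

\begin{definition}
A \emph{Nuttall--Szeg\H{o} function} of index $n$ is a non-zero pair $(\Psi_n,\Psi_n^*)$ of holomorphic functions in $D\setminus\{\infty\}$ such that $\Psi_n=O(z^n)$ and $\Psi_n^*=O(z^{g-n})$ at infinity, and the function
\[
Y(z^{(0)}):=(S\Psi_n)(z),\qquad Y(z^{(1)}):=(v_{2n}\Psi_n^*/S)(z)
\]
extends holomorphically across $\bd$. Its divisor $\DD_n$ consists of the finite zeros of $\Psi_n$ placed on $D^{(0)}$, those of $\Psi_n^*$ placed on $D^{(1)}$, the zeros of $Y$ on $\bd$, and the points $\infty^{(0)}$ and $\infty^{(1)}$ taken with the orders of vanishing of $z^{-n}\Psi_n$ and $z^{n-g}\Psi_n^*$.
\end{definition}

The condition on $Y$ expresses the boundary relation $\Psi_{n\mp}^*=(\rho/v_{2n})\Psi_{n\pm}$ on $\Delta$. For H\"older continuous $\rho$, the functions of \cite[Proposition~3.3]{Y18} are Nuttall--Szeg\H{o} functions, and $\DD_n$ solves the Jacobi inversion problem considered there. We call a divisor of the form $\z+\z^*$ a \emph{symmetric pair}.

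\begin{proposition}\label{prop:NS}
Nuttall--Szeg\H{o} functions exist for every $n$, and $\deg\DD_n=g$. Two of them with the same index differ by a factor that is a rational function of $z$ of degree at most $g/2$. This factor is constant if $\DD_n$ contains no symmetric pair. In particular, $\Psi_n^*/\Psi_n$ is always uniquely determined.
\end{proposition}

Fix $r$ with $\Delta\subset\{|z|<r\}$ and put $\|F\|_n:=\max_{|z|=r}|F|/M_n$. For each $n$ choose any Nuttall--Szeg\H{o} function with $\|\Psi_n\|_n=1$. By the Riemann--Roch theorem there is a rational function $\Upsilon_n\not\equiv0$ on $\RS$ whose divisor is at least $\infty^{(0)}-\infty^{(1)}-\DD_n$. We write $\Upsilon_n(z)$ and $\Upsilon_n^*(z)$ for its values at $z^{(0)}$ and $z^{(1)}$, and require $\|\Psi_n\Upsilon_n\|_n=1$. The following hypothesis of \cite{Y18} is needed only in the last part of our theorem.

\begin{condition}\label{cond}
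The set $\N_*\subseteq\N$ is infinite, and no divisor in the closure of $\{\DD_n\}_{n\in\N_*}$ contains $\infty^{(0)}$ or a symmetric pair.
\end{condition}

We prove Proposition~\ref{prop:NS} in Section~\ref{sec:NS}.

\subsection{Asymptotics of the Approximants}\label{ssec:AA}

\begin{theorem}\label{thm:main}
Let $\Delta$ be symmetric with respect to $\VV$, let $\sigma$ be admissible, and let $p_n/q_n$ be the approximants to $f=f_\sigma$.
\begin{itemize}
\item[(i)] Normalize $q_n$ by $\|q_n\|_n=1$. There are polynomials $\ell_n,\tilde\ell_n$ of degree at most $g/2$, whose maximum moduli on $|z|=r$ are bounded above and away from zero for large $n$, such that
\[
\ell_nq_n=\tilde\ell_n\Psi_n+o(M_n),\qquad\ell_nwR_n=\tilde\ell_n\Psi_n^*+o(1/M_n)
\]
as $n\to\infty$, locally uniformly in $D\setminus\{\infty\}$.
\item[(ii)] Let $K\subset D$ be closed and $\varepsilon>0$. For all large $n$, the polynomial $q_n$ has at most $g$ zeros in $K$. Moreover, on $K$ with at most $g$ spherical disks of radius $\varepsilon$ removed (they depend on $n$),
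\[
f-\frac{p_n}{q_n}=(1+\varepsilon_n)\frac{v_{2n}\Psi_n^*}{w\Psi_n},\quad|\varepsilon_n|\le\varepsilon,\qquad\left|f-\frac{p_n}{q_n}\right|\asymp\frac{e^{-G_n}}{1+|z|}.
\]
\item[(iii)] If $\N_*$ satisfies Condition~\ref{cond}, then $\deg q_n=n$ for all large $n\in\N_*$, and for monic $q_n$
\[
q_n=\gamma_n\Psi_n(1+\varepsilon_{n1}+\varepsilon_{n2}\Upsilon_n),\qquad wR_n=\gamma_n\Psi_n^*(1+\varepsilon_{n1}+\varepsilon_{n2}\Upsilon_n^*).
\]
Here $\gamma_n\Psi_n(z)\sim z^n$ at infinity, $\varepsilon_{nj}(\infty)=0$, and $\varepsilon_{nj}\to0$ locally uniformly in $D$.
\end{itemize}
\end{theorem}

Part (iii) is the conclusion of \cite[Theorem~3.7]{Y18}, where $\sigma=\rho\,dt/w_+$ with $\log\rho\in W_p^{1-1/p}$, $p>4$. Parts (i) and (ii) need no condition on the divisors.

For complex non-vanishing densities, earlier strong asymptotics are due to Nuttall \cite{Nut90} (a segment, H\"older densities), Suetin \cite{Su00} (disjoint arcs, H\"older densities), Baratchart and Yattselev \cite{BY09,BY13} (one arc with symmetric schemes, or three arcs with a common endpoint, Dini densities), and Yattselev \cite{Y15} (general classical contours, analytic densities). Some zeros and endpoint singularities are allowed in \cite{BY09,BY10}. Magnus \cite{Mag87} proved convergence of classical approximants on a segment, and described its rate, for a continuous non-vanishing function times an almost everywhere positive weight. For positive Szeg\H{o} measures, see Szeg\H{o} \cite{Sz} and Widom \cite{Wid69}, and for conjugate-symmetric schemes \cite{CL98,St99,DY26}.

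Theorem~\ref{thm:main} gives no rate for the $o(1)$ terms and no asymptotics on $\Delta$ itself. It does not cover measures varying with $n$ as in \cite{DY26}, nor the piecewise analytic weights with singularities at the junctions treated in \cite{AY15,BaY20}.

If the argument of $\sigma$ jumps by $\pi$ at finitely many reflection points, the number of spurious poles still stays bounded. For a segment, bounds of this kind were known when the argument has bounded variation \cite{BKT05,BY09b}.

\begin{theorem}\label{thm:poly}
Let $\Delta$ be symmetric with respect to $\VV$, and let $\sigma$ be a finite complex measure such that $Q\sigma$ is admissible for some polynomial $Q$ of degree $k$. Then, for every closed $K\subset D$ and all large $n$, the polynomial $q_n$ has at most $g+k$ zeros in $K$.
\end{theorem}

We prove Theorems~\ref{thm:main} and~\ref{thm:poly} in Section~\ref{sec:asymp}.

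\subsection{Sharpness}\label{ssec:sharp}

For general schemes the divisors can be prescribed at will.

\begin{proposition}\label{prop:div}
Let $\Delta$ be symmetric with respect to a scheme separated from $\Delta$, and let $\sigma$ be admissible. Let $\DD_n'$ be arbitrary effective divisors of degree $g$. One can change a bounded number of points in each $V_{2n}$, preserving symmetry and admissibility, so that $\DD_n'$ is the divisor of a Nuttall--Szeg\H{o} function of index $n$ for all large $n$.
\end{proposition}

If $g\ge1$ and $\DD_n'=g\infty^{(0)}$, no subsequence satisfies Condition~\ref{cond}. If $\DD_n'=z_1^{(0)}+\dots+z_g^{(0)}$ with distinct finite $z_j\in D$, then by Theorem~\ref{thm:main}(iii) each $z_j$ attracts a zero of $q_n$. So the bound $g$ is attained.

\begin{proposition}\label{prop:ex}
In each of the following cases just one condition of Definition~\ref{def:adm} is violated, and the conclusion of Theorem~\ref{thm:main} fails.
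\begin{itemize}
\item[(1)] $\Delta=[-1,1]$, $\VV=\VV_\infty$, $\theta=0$, and $\mu$ is any measure with infinite support that violates {\rm(a)}.
\item[(2)] $\Delta=[-1,1]$, $\VV=\VV_\infty$, and $d\sigma=t\,dt/w_+$. Here the oscillation in {\rm(b)} equals $\pi$.
\item[(3)] $\Delta=[-1,1]\cup[-\ic,\ic]$, $\VV=\VV_\infty$, and $\sigma$ is $dt/w_+$ plus any non-zero mass at the junction.
\item[(4)] $\Delta=[-1,1]$ and $d\sigma=\rho\,dt/w_+$, where $\rho=1$ for $t<0$ and $\rho=1+\delta$ for $t>0$, with any $\delta>0$. The scheme is a suitable symmetric one, for which only the origin is not a reflection point.
\end{itemize}
\end{proposition}

Thus, away from reflection points, neither a point mass nor an arbitrarily small jump of a positive density can be allowed in general. We do not claim that (c) is necessary for each individual measure and scheme. Propositions~\ref{prop:div} and~\ref{prop:ex} are proved in Section~\ref{sec:ex}.

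\section{Symmetric Contours}

\subsection{Cauchy Integrals}

Orient $\bd$ so that $D^{(0)}$ lies on its positive side. Fix a Riemannian metric on $\RS$ and let $\sd(\z)$ be the distance from $\z$ to $\bd$. The differential $\omega:=dz/w$ is holomorphic and non-vanishing on $\RS^\circ$, so $|\omega|$ is comparable to arclength on $\bd$. The spaces $L^p$ are taken with respect to $|\omega|$ unless another measure is indicated.

We lift functions from $\Delta$ to $\bd$ without changing notation. A measure $m$ on $\Delta$ is lifted by
$\int\phi\,d\tilde m:=\int(\phi(\s)+\phi(\s^*))\,dm(s)$.
Then $dt/w_+$ lifts to $\omega$ and $\lambda$ lifts to $|\omega|$. For a measure $m$ and a function $\phi$ on $\bd$, set
\[
\CC m(\z):=\frac1{2\pi\ic}\int_{\bd}\frac{w(\s)+w(\z)}{2(s-z)}\,dm(\s),\qquad\CC\phi:=\CC(\phi\,\omega),\qquad\z\in\RS^\circ\setminus\bd.
\]
In particular, $\CC\tilde\sigma(\z)=w(\z)f(z)$, and $\CC1=(-1)^i/2$ on $D^{(i)}$. We put $S(\z):=\exp\CC\log\rho(\z)$, so that $S(z^{(0)})=S(z)=1/S(z^{(1)})$.

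The kernel of $\CC$ is holomorphic off the diagonal of $\RS^\circ\times\RS^\circ$. In a local coordinate $\zeta$, its product with $\omega(\s)$ differs from $d\zeta(\s)/(\zeta(\s)-\zeta(\z))$ by a holomorphic expression. So $\CC$ is locally a planar Cauchy integral plus a holomorphic function, and the following standard facts apply. We denote by $\NN F(\s)$ the supremum of $|F(\z)|$ over the points $\z\notin\bd$ of a fixed small neighborhood of $\bd$ with $\operatorname{dist}(\z,\s)\le2\sd(\z)$.

\smallskip
\noindent(C1) If $\phi\in L^p$, $1<p<\infty$, then $\CC\phi$ has non-tangential traces with $(\CC\phi)_+-(\CC\phi)_-=\phi$ a.e. Moreover, $\|\NN\CC\phi\|_p\le C_p\|\phi\|_p$, where $C_p=O(p)$ as $p\to\infty$. This is David's theorem \cite{Dav84} combined with Calder\'on--Zygmund theory \cite[Chapter~I]{Stein}. Summing the exponential series, we get $\NN(\exp\CC\phi)\in L^4$ if $\|\phi\|_\infty$ is small enough.

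\smallskip
\noindent(C2) Let $F$ be holomorphic off $\bd$ near a point of $\bd$. If $\NN F\in L^p$ there for some $p>1$ and $F_+=F_-$ a.e., then $F$ extends holomorphically across $\bd$. On open arcs this follows from Morera's theorem. The endpoints are removable because $|F|\le C\sd^{-1/p}$.

\smallskip
\noindent(C3) If $\CC m$ extends holomorphically across $\bd$, then $m=0$. Indeed, $\bd$ has zero area, and $m$ is recovered from $\bar\partial\,\CC m$.

\smallskip
\noindent(C4) Over a reflection point, $\zeta=\pm\psi$ or $\zeta=\pm\sqrt\psi$ is a local coordinate in which $\bd$ is the real axis and $D^{(0)}$ is the upper half-plane. The theory of Hardy spaces \cite[Chapters~II, III]{Gar} then applies in small half-disks. For a finite measure $m$, the function $\CC m$ belongs to the Smirnov class, and its jump is the density of the absolutely continuous part of $m$. For real $u\in L^1$, the real part of $\CC u$ on the two sides is $\pm\frac12$ times the Poisson integral of $u$, up to a bounded term. Hence $\exp\CC u$ and its reciprocal are in the Smirnov class, and $|\exp\CC u|_\pm\asymp e^{\pm u/2}$. Finally, if $F$ is in the Smirnov class and its trace on the diameter is in $L^p$, $p>1$, then $\NN F\in L^p$ locally on the open diameter.

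\subsection{Functions $\Phi_n$}

The next lemma modifies a construction of \cite[Section~5.2]{Y18}. We remove the periods with a differential of the second kind instead of theta functions.

\begin{lemma}\label{lem:Phi}
There are holomorphic functions $\Phi_n$ on $\RS^\circ$ and polynomials $P_n$ of degree at most $g$, with uniformly bounded coefficients, such that
\[
\Phi_n(\z)\Phi_n(\z^*)=v_{2n}(z),\qquad|\Phi_n(z^{(0)})|\asymp|e^{P_n(z)}|\,M_n(z),\quad z\in D\setminus\{\infty\}.
\]
\end{lemma}

\begin{proof}
Let $H_n(\z):=\frac12\log|v_{2n}(z)|+\frac12\sg_n(\z)$. The differential $\Omega_n:=2\partial H_n$ is meromorphic on $\RS$, with simple poles, integer residues, and purely imaginary periods. Its poles in $\RS^\circ$ are the points $v_{2n,i}^{(1)}$, where the residues are positive.

The differentials $L(z)\,dz/w$ with $\deg L\le2g$ and no residues form a space of dimension $2g$. If one of them is exact, its odd primitive is $w$ times a polynomial and is $O(z^g)$ at infinity, so it vanishes. Thus the periods over a fixed homology basis identify this space with $\C^{2g}$. Let $\eta_n$ be the element whose periods lie in $\ic[0,2\pi)$ and agree with those of $\Omega_n$ modulo $2\pi\ic$. The sequence $\{\eta_n\}$ is bounded. With $\boldsymbol e_0$ the point over $e_0$, put
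\[
\Phi_n(\z):=v_{2n}(e_0)^{1/2}\exp\int_{\boldsymbol e_0}^{\z}(\Omega_n-\eta_n).
\]
This function is single-valued and holomorphic on $\RS^\circ$. The product formula holds because $\eta_n$ and $\sg_n$ are odd. Further, $\log|\Phi_n|=H_n-\operatorname{Re}\int_{\boldsymbol e_0}^{\z}\eta_n$. The last term is single-valued and uniformly bounded on compact subsets of $\RS^\circ$. Near $\infty^{(0)}$ we have $-\int\eta_n=P_n+O(1)$ uniformly in $n$, with $P_n$ as required. Now apply \eqref{gG}.
\end{proof}

In particular, $\Phi_n$ has no zeros on $D^{(0)}\cup\bd$, and
\begin{equation}\label{B}
|\Phi_n|^2\asymp|v_{2n}|\ \text{ on }\bd,\qquad\big|\Phi_n(z^{(1)})/\Phi_n(z^{(0)})\big|\le Ce^{-G_n(z)}\ \text{ for }|z|\le r.
\end{equation}

\section{Nuttall--Szeg\H{o} Functions}\label{sec:NS}

For a polynomial $P$ and integers $i,j$, let $\LL_{i,j}(P)$ be the space of holomorphic functions $A$ on $\RS^\circ$ such that
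\begin{equation}\label{L}
z^{-i}e^{P}A/S\ \text{ is holomorphic at }\infty^{(0)},\qquad z^{-j}e^{-P}A/S\ \text{ is holomorphic at }\infty^{(1)}.
\end{equation}
The divisor of $A\not\equiv0$ consists of its zeros on $\RS^\circ$ and the zeros of the functions \eqref{L} at the two infinities. Put $\bg:=\pi^{-1}(\{|z|=r\})$.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[(a)] The divisor of a non-zero $A\in\LL_{i,j}(P)$ has degree $i+j$. If $i+j\ge g$, such an $A$ exists.
\item[(b)] If $A,A'\in\LL_{0,g}(P)$ are non-zero, then $A'/A$ is a rational function of $z$ of some degree $k\le g/2$, and the divisor of $A$ contains $k$ symmetric pairs. The two divisors together project onto at most $g$ points.
\item[(c)] Let $P_n\to P$, with bounded degrees, and let $A_n\in\LL_{i,j}(P_n)$ satisfy $\max_{|z|=r}|A_n(z^{(0)})|\asymp1$. Then a subsequence converges locally uniformly on $\RS^\circ$ to a non-zero $A\in\LL_{i,j}(P)$, and the divisors converge as well.
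\end{itemize}
\end{lemma}

\begin{proof}
(a) Near each infinity, $e^{\pm P}/S$ is the exponential of a single-valued function. So $\LL_{i,j}(P)$ is the space of holomorphic sections of a line bundle of degree $i+j$, and the Riemann--Roch theorem applies.

(b) The function $A(\z)A'(\z^*)-A(\z^*)A'(\z)$ is odd and holomorphic on $\RS^\circ$, so it is $w$ times an entire function of $z$. It is $O(z^g)$ by \eqref{L}, hence zero. Thus $A'/A$ is an even meromorphic function on $\RS$, that is, a rational function of $z$. If its degree is $k$, the divisor of $A'$ is obtained from that of $A$ by replacing $k$ symmetric pairs with $k$ others. The projections number at most $(g-2k)+k+k=g$.

(c) Rescale so that $\max_{\bg}|A_n|=1$. Apply the maximum principle to $A_n$ over $|z|\le r$ and to the functions \eqref{L} over $|z|\ge r$. This gives a subsequence converging to a non-zero element of $\LL_{i,j}(P)$. Since $\RS^\circ$ is connected, the limit does not vanish identically on either circle of $\bg$. So the scaling factors are bounded above and away from zero along the subsequence. The divisors converge by Hurwitz's theorem.
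\end{proof}

By Lemma~\ref{lem:Phi}, the substitution $Y=\Phi_nA_n$, that is,
\begin{equation}\label{PsiA}
\Psi_n(z)=\Phi_n(z^{(0)})\,(A_n/S)(z^{(0)}),\qquad\Psi_n^*(z)=(A_n/S)(z^{(1)})\big/\Phi_n(z^{(0)}),
\end{equation}
is a bijection between Nuttall--Szeg\H{o} functions of index $n$ and non-zero elements $A_n\in\LL_{0,g}(P_n)$. It preserves divisors. Proposition~\ref{prop:NS} now follows from Lemma~\ref{lem:L}(a,b). The normalization $\|\Psi_n\|_n=1$ makes Lemma~\ref{lem:L}(c) applicable to $A_n$.

\section{Asymptotics of the Approximants}\label{sec:asymp}

\subsection{Limit Points}

Let $\sigma$ be admissible and fix $k\ge0$. Let $q_n\not\equiv0$ and $p_n$ be polynomials, $\deg q_n\le n$, such that the function \eqref{Rn} is holomorphic in $D\setminus\{\infty\}$ and is $O(z^{k-n-1})$ at infinity. The Pad\'e problem corresponds to $k=0$. Define
\[
a_n:=q_n/\Phi_n,\qquad b_n(\z):=-w(\z)\Phi_n(\z^*)R_n(z),\qquad X_n:=\begin{cases}a_n&\text{on }D^{(0)},\\ b_n&\text{on }D^{(1)}.\end{cases}
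\]
The function $a_n$ is also holomorphic in a neighborhood of $\bd$. In parallel with \eqref{PsiA},
\begin{equation}\label{qX}
q_n(z)=\Phi_n(z^{(0)})X_n(z^{(0)}),\qquad(wR_n)(z)=X_n(z^{(1)})/\Phi_n(z^{(0)}).
\end{equation}

\begin{proposition}\label{prop:key}
Let $\|q_n\|_n=1$. Every sequence of indices has a subsequence along which $P_n\to P$ and $SX_n\to A$ locally uniformly in $\RS^\circ\setminus\bd$, where $A$ is a non-zero element of $\LL_{0,g+k}(P)$.
\end{proposition}

The proof occupies the next four subsections. In them we use a different normalization:
\begin{equation}\label{norm}
\|a_n\|_{L^2(\tilde\mu)}+\max_{\bg}|X_n|=1.
\end{equation}
It is enough to obtain a non-zero limit $A$ under \eqref{norm}. Indeed, such an $A$ does not vanish identically on either circle of $\bg$. So $\|q_n\|_n\asymp1$ along the subsequence, and we can rescale.

\subsection{A Priori Bounds}

By \eqref{B},
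\begin{equation}\label{bb}
|b_n(z^{(0)})|\le Ce^{-G_n(z)}|b_n(z^{(1)})|,\qquad|z|\le r.
\end{equation}
Near $\bd$ we have $b_n=wp_n/\Phi_n-a_n\,\CC\tilde\sigma$. The difference $a_n\,\CC\tilde\sigma-\CC(a_n\tilde\sigma)$ is holomorphic across $\bd$, since the factor $a_n(\z)-a_n(\s)$ cancels the pole of the kernel. Therefore
\begin{equation}\label{brep}
b_n=h_n-\CC(a_n\tilde\sigma),
\end{equation}
where $h_n$ is holomorphic on $\RS^\circ$.

The points of $\Delta$ that are not reflection points form a compact set. By Definition~\ref{def:adm}(c), it has a relatively open neighborhood $O\subset\Delta$ on which $\mu_s=0$ and $\mu'\asymp1$. Put $\nu:=1$ on $O$ and $\nu:=\min\{1,\mu'\}$ elsewhere, and let
\[
W:=\exp\CC\log\nu.
\]
Near $\pi^{-1}(O)$ the function $W$ is holomorphic and non-vanishing. Near the remaining points of $\bd$ we can use (C4). Hence $W$ is bounded in $D^{(0)}$ near $\bd$, and $0<|W_+|^2\le C\mu'$ a.e. The trivial estimate of the kernel gives $|W|\ge e^{-C/\sd}$ over $|z|\le r$. In particular, multiplication by $W_+$ is bounded from $L^2(\tilde\mu)$ to $L^2$. By (C1) and (C2),
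\begin{equation}\label{arep}
a_nW\one_{D^{(0)}}=\tilde h_n+\CC(a_nW_+),
\end{equation}
where $\tilde h_n$ is holomorphic on $\RS^\circ$.

By \eqref{norm} and \eqref{bb}, the functions $h_n$ and $\tilde h_n$ are uniformly bounded on $\bg$, and hence over $|z|\le r$. Consequently,
\begin{equation}\label{growth}
|b_n|\le C/\sd,\qquad|a_n|\le e^{C/\sd}\ \text{ on }D^{(0)},\qquad|z|\le r.
\end{equation}
Over $|z|\ge r$ we apply the maximum principle to $e^{P_n}X_n$ on $D^{(0)}$ and to $z^{-g-k}e^{-P_n}X_n$ on $D^{(1)}$. Both are holomorphic at infinity.

We can therefore pass to a subsequence along which
\begin{itemize}
\item $P_n\to P$, and $X_n\to X$ locally uniformly in $\RS^\circ\setminus\bd$, with $SX$ satisfying \eqref{L} for $(i,j)=(0,g+k)$;
\item $h_n\to h$ and $\tilde h_n\to\tilde h$ locally uniformly over $|z|<r$;
\item $a_n\to\alpha$ weakly in $L^2(\tilde\mu)$, and $|a_n|^2\tilde\mu\to m$ weak$^*$ on $\bd$.
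\end{itemize}
By \eqref{gG} and \eqref{bb}, $b_n\to0$ in $D^{(0)}$. So \eqref{brep} and \eqref{arep} give, over $|z|<r$,
\begin{equation}\label{limit}
X\one_{D^{(1)}}=h-\CC(\alpha\tilde\sigma),\qquad XW\one_{D^{(0)}}=\tilde h+\CC(\alpha W_+).
\end{equation}

\subsection{The Limit Solves the Boundary Value Problem}

Taking jumps in \eqref{limit}, we get $X_-=\rho\alpha$ and $X_+=\alpha$ a.e. Since $S_+=\rho S_-$, both traces of $SX$ equal $S_+\alpha$. By (C2), to prove that $SX\in\LL_{0,g+k}(P)$ it is enough to show that $\NN(SX)\in L^p$ near each $\x\in\bd$ for some $p>1$.

Suppose that $x=\pi(\x)$ is not a reflection point. Near $\x$ we have $\alpha\tilde\sigma=\alpha\rho\,\omega$ with $\alpha\rho\in L^2$, and $W^{\pm1}$ is bounded. So $\NN X\in L^2$ there by \eqref{limit} and (C1). Near $\x$ we can also write
\[
\CC\log\rho=\log\rho(x)\,\CC1+\CC\phi+(\text{a holomorphic function}),
\]
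where $\phi$ is $\log\rho-\log\rho(x)$ restricted to a small neighborhood, so that $\|\phi\|_\infty$ is as small as we wish. By (C1), $\NN S\in L^4$ near $\x$. Hence $\NN(SX)\in L^{4/3}$ near $\x$.

Suppose that $x$ is a reflection point. Near $x$ write $\theta=\theta_0+\theta_1$, where $\theta_0$ is constant and $|\theta_1|\le\kappa<\pi/2$, $\kappa>0$. In the coordinate of (C4), $\exp\CC(\ic\theta)$ differs on each side by a bounded and boundedly invertible factor from
\[
\exp\left\{\frac1{2\pi}\int_I\frac{\theta_1(t)\,dt}{t-\zeta}\right\},
\]
where $I$ is a small interval about the origin. The argument of this function is at most $\kappa/2$ in modulus. Holomorphic functions with positive real part belong to $H^s$ for all $s<1$. Therefore $\exp\CC(\ic\theta)$ belongs to $H^s$ in small half-disks for all $s<\pi/\kappa$, and so for some $s>2$. By \eqref{limit} and (C4), $SX$ is in the Smirnov class on both sides. Its trace satisfies
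\[
|S_+\alpha|\asymp|\alpha|\sqrt{\mu'}\,\big|\exp\CC(\ic\theta)\big|_+\in L^p,\qquad\frac1p=\frac12+\frac1s<1.
\]
By (C4), $\NN(SX)\in L^p$ near $\x$.

Thus $A:=SX\in\LL_{0,g+k}(P)$. It remains to prove that $X\not\equiv0$.

Assume that $X\equiv0$. Then \eqref{limit} and (C3) give $\alpha=0$, and hence $h=\tilde h=0$. We shall show that $m=0$. This contradicts \eqref{norm}, since both terms there would tend to zero.

\subsection{No Mass at Points of Continuity}

Let $x$ not be a reflection point. Let $U$ be a small disk centered at $x$ with $\overline U\cap\Delta\subset O$, and put $\bU:=\pi^{-1}(U)$. We choose the radius so that $m(\partial\bU)=0$. Given $\varepsilon>0$, if $U$ is small enough, then
\[
\rho=\beta W+\phi\quad\text{on }\bd\cap\bU,\qquad|\phi|\le\varepsilon,
\]
where $\beta$ is constant on each component of $\bU$. Extend $\phi$ by zero to the rest of $\bd$. Let $U'$ be a smaller concentric disk and $\bU':=\pi^{-1}(U')$.

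For $\z\in\bU'\setminus\bd$, the difference
\[
\CC(a_n\tilde\sigma)(\z)-\beta(\z)\,\CC(a_nW_+)(\z)-\CC(\phi a_n)(\z)
\]
consists of integrals over parts of $\bd$ at a positive distance from $\z$. It tends to zero uniformly, because $a_n\to0$ weakly. On $D^{(1)}$ we have $\CC(a_nW_+)=-\tilde h_n$ by \eqref{arep}. Since $h_n,\tilde h_n\to0$, formula \eqref{brep} yields
\[
b_n=-\CC(\phi a_n)+o(1)\quad\text{uniformly in }\bU'\cap D^{(1)}.
\]
By (C1),
\[
\|b_{n-}\|_{L^2(\bd\cap\bU')}\le C\varepsilon\|a_n\|_{L^2(\bd\cap\bU)}+o(1).
\]
On the other hand, $\rho a_n=b_{n-}-b_{n+}$ by \eqref{brep}, and $|b_{n+}(\s)|\le C|b_{n-}(\s^*)|$ by \eqref{bb}. Since $\mu'\asymp1$ and $\mu_s=0$ on $O$, we obtain
\[
m(\bU')\le C\varepsilon^2m(\overline{\bU})=C\varepsilon^2m(\bU),
\]
with $C$ independent of $\varepsilon$, $U$, and $U'$. Take $\varepsilon$ with $C\varepsilon^2<1$ and let $U'$ increase to $U$. It follows that $m(\bU)=0$.

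\subsection{No Mass at Reflection Points}

Let $x$ be a reflection point, with $U$, $\psi$, and $\hat z$ as in Definition~\ref{def:refl}. Shrinking $U$ and rescaling $\psi$, we may assume that $\psi(U)=\{|\zeta|<2\}$, that $U\subset\{|z|<r\}$, and that $U\cap E\subseteq\{x\}$. By Definition~\ref{def:adm}(b) and the continuity of $\tau$, we may also assume that for some real $\vartheta$
\begin{equation}\label{sector}
\operatorname{Re}\big(e^{-\ic\vartheta}e^{\ic\theta}\tau\big)\ge c\quad\text{on }\Delta\cap U.
\end{equation}

By \eqref{refl}, the zeros of $v_{2n}$ in $U$ are symmetric under $z\mapsto\hat z$, with multiplicities. So $v_{2n}(z)/\overline{v_{2n}(\hat z)}$ has a holomorphic square root $u_n$ in $U$. We choose it equal to $v_{2n}/|v_{2n}|$ on the connected set $\Delta\cap U$. The function
\[
t_n(z):=u_n(z)\,\overline{q_n(\hat z)}
\]
is holomorphic in $U$, and $t_nq_n/v_{2n}=|q_n|^2/|v_{2n}|$ on $\Delta\cap U$. By Lemma~\ref{lem:Phi} and \eqref{refl},
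\[
|t_n(z)|\le C|a_n(\hat z^{(0)})|\,|v_{2n}(z)|^{1/2}e^{G_n(\hat z)/2}\le C|a_n(\hat z^{(0)})|\,M_n(z).
\]
Together with \eqref{qX} this gives
\begin{equation}\label{tR}
|t_n(z)R_n(z)|\le C\,|a_n(\hat z^{(0)})|\,|b_n(z^{(1)})|\big/|w(z)|,\qquad z\in U\setminus\Delta.
\end{equation}

Let $\Lambda$ be the preimage under $\psi$ of the open rhombus with vertices $\pm1,\pm\ic/2$, and put
\[
\chi:=\exp\{-(1-\psi^2)^{-2}\}.
\]
In the rhombus, $|\arg(1-\zeta^2)|\le\arctan\frac12<\pi/4$. Therefore $|\chi|\le\exp\{-c|1-\psi^2|^{-2}\}$ on $\overline\Lambda$, while $\chi>0$ on $\Delta\cap\Lambda$. On $\partial\Lambda$, the distance to $\Delta$ is at least $c|1-\psi^2|$, and $|w|\ge c$.

By \eqref{Rn}, $R_n$ differs from the Cauchy transform of $q_n\sigma/v_{2n}$ by an entire function. The decay of $\chi$ at the vertices $\psi=\pm1$ justifies Fubini's theorem and Cauchy's formula in $\Lambda$, which give
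\begin{equation}\label{lens}
\int_{\Delta\cap\Lambda}\chi\,\frac{|q_n|^2}{|v_{2n}|}\,d\sigma=-\oint_{\partial\Lambda}\chi\,t_nR_n\,dz.
\end{equation}
By \eqref{growth} and \eqref{tR}, the integrand on the right is at most
\[
C\exp\big\{-c|1-\psi^2|^{-2}+C|1-\psi^2|^{-1}\big\},
\]
which is bounded. Since $X\equiv0$, the integrand tends to zero at every point of $\partial\Lambda\setminus\Delta$. By dominated convergence both sides of \eqref{lens} tend to zero. Now \eqref{sector} and \eqref{B} show that $m(\pi^{-1}(\Lambda))=0$.

We have proved that $m$ vanishes near every point of $\bd$. This finishes the proof of Proposition~\ref{prop:key}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $k=0$ and let $A_n$ be as in \eqref{PsiA}. By Proposition~\ref{prop:key} and Lemma~\ref{lem:L}(c), every sequence of indices has a subsequence along which
\begin{equation}\label{two}
P_n\to P,\qquad A_n\to A,\qquad SX_n\to A',
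\end{equation}
where $A,A'\in\LL_{0,g}(P)$ are non-zero. By the maximum principle, the corresponding functions \eqref{L} converge uniformly near the two infinities.

(i) Choose $\ell_n,\tilde\ell_n$ to minimize $\max_{\bg}|\ell_nSX_n-\tilde\ell_nA_n|$ among polynomials of degree at most $g/2$ whose maximum moduli on $|z|=r$ add up to $1$. By Lemma~\ref{lem:L}(b), the minimum tends to zero along any subsequence satisfying \eqref{two}. So any limit point $(\ell,\tilde\ell)$ satisfies $\ell A'=\tilde\ell A$ on $\bg$, and hence on $\RS^\circ$. In particular, neither $\ell$ nor $\tilde\ell$ is zero. It follows that $\ell_nSX_n-\tilde\ell_nA_n\to0$ locally uniformly in $\RS^\circ\setminus\bd$ along the full sequence. Now use \eqref{PsiA}, \eqref{qX}, and Lemma~\ref{lem:Phi}.

(ii) Suppose that the claim fails along some sequence of indices; for the two-sided bound, this means that the best constants are unbounded along it. Pass to a subsequence satisfying \eqref{two}. The zeros of $q_n$ in $D$ are those of $e^{P_n}X_n$ in $D^{(0)}$. The limit $e^PA'/S$ has at most $g$ zeros there, so by Hurwitz's theorem $q_n$ eventually has at most $g$ zeros in $K$. Next,
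\[
\frac{wR_n/q_n}{\Psi_n^*/\Psi_n}=\frac{(SX_n/A_n)(z^{(1)})}{(SX_n/A_n)(z^{(0)})}.
\]
Since $A'/A$ is even, the right-hand side tends to $1$ uniformly on $K$ outside the $\varepsilon$-disks centered at the projections of the divisors of $A$ and $A'$. By Lemma~\ref{lem:L}(b), there are at most $g$ such disks. On the same set $|\Psi_n|\asymp M_n$ and $|\Psi_n^*|\asymp(1+|z|)^g/M_n$. As $f-p_n/q_n=v_{2n}R_n/q_n$ and $|v_{2n}|/M_n^2=e^{-G_n}$, the claim holds along the subsequence, a contradiction.

(iii) Along $\N_*$, the divisor of any limit $A$ in \eqref{two} contains neither a symmetric pair nor $\infty^{(0)}$. By Lemma~\ref{lem:L}(b), $A'$ is a constant multiple of $A$. Hence $\deg q_n=n$ for large $n$. Matching the leading coefficients, we get for monic $q_n$ that
\[
\delta_n:=q_n/\gamma_n-\Psi_n=o(M_n),\qquad\delta_n^*:=wR_n/\gamma_n-\Psi_n^*=o(1/M_n)
\]
locally uniformly in $D\setminus\{\infty\}$. At infinity, $\delta_n=O(z^{n-1})$ and $\delta_n^*=O(z^{g-n})$.

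The pair $\tilde\Psi_n:=\Psi_n\Upsilon_n$, $\tilde\Psi_n^*:=\Psi_n^*\Upsilon_n^*$ corresponds by \eqref{PsiA} to $\tilde A_n:=A_n\Upsilon_n\in\LL_{-1,g+1}(P_n)$. As in the proof of Lemma~\ref{lem:L}(b),
\[
\Psi_n\tilde\Psi_n^*-\Psi_n^*\tilde\Psi_n=A_n(z^{(0)})\tilde A_n(z^{(1)})-A_n(z^{(1)})\tilde A_n(z^{(0)})=c_nw(z)
\]
for some constants $c_n$. If $c_n\to0$ along a subsequence, Lemma~\ref{lem:L}(c) gives non-zero limits $A,\tilde A$ such that $\tilde A/A$ is a rational function of $z$. It vanishes at infinity, because $\infty^{(0)}$ is not in the divisor of $A$. So it has a finite pole, and the divisor of $A$ contains a symmetric pair, which is impossible. Thus $|c_n|\ge c$ for large $n\in\N_*$. The functions
\[
\varepsilon_{n1}:=\frac{\delta_n\tilde\Psi_n^*-\delta_n^*\tilde\Psi_n}{c_nw},\qquad\varepsilon_{n2}:=\frac{\delta_n^*\Psi_n-\delta_n\Psi_n^*}{c_nw}
\]
satisfy the two identities in (iii). They are holomorphic in $D$ and vanish at infinity. They tend to zero locally uniformly in $D\setminus\{\infty\}$, and hence in $D$.\qed

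\subsection{Proof of Theorem~\ref{thm:poly}}

The difference $Qf_\sigma-f_{Q\sigma}$ is a polynomial. Hence $QR_n=(q_nf_{Q\sigma}-\tilde p_n)/v_{2n}$ for some polynomial $\tilde p_n$, and $QR_n=O(z^{k-n-1})$. Proposition~\ref{prop:key} applies to $Q\sigma$. Every limit function has a divisor of degree $g+k$, and Hurwitz's theorem gives the claim as in (ii) above.\qed

\section{Sharpness}\label{sec:ex}

\subsection{Proof of Proposition~\ref{prop:div}}

Let $Y$ and $\widetilde Y$ come from Nuttall--Szeg\H{o} functions of index $n$ for the same measure and two sets $V_{2n}$, $\widetilde V_{2n}$. Then $Y/\widetilde Y$ is a rational function on $\RS$ with divisor
\[
\DD_n+\sum_iv_{2n,i}^{(1)}-\widetilde\DD_n-\sum_i\tilde v_{2n,i}^{(1)}.
\]
So the linear equivalence class of $\DD_n+\sum_iv_{2n,i}^{(1)}$ does not depend on the scheme. Also, every effective divisor equivalent to $\DD_n$ is the divisor of a Nuttall--Szeg\H{o} function.

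Fix a closed disk in $D^{(1)}$. Abel's map sends $g$-tuples of its points onto a set with non-empty interior in the Jacobian. The Jacobian is a compact connected group, so the sum of sufficiently many copies of this set is the whole of it. Thus we can move $\DD_n$ into any class by replacing a fixed number of points of $V_{2n}$ with points of the projected disk. This changes $\sg_n$ and $G_n$ by a bounded amount near the contour, and $G_n$ still tends to infinity. Hence symmetry and the set of reflection points are preserved.\qed

\subsection{Proof of Proposition~\ref{prop:ex}}

Put $\varphi(u):=u+\sqrt{u^2-1}$. When $g=0$, Theorem~\ref{thm:main}(ii) removes no disks and allows no zeros of $q_n$ in $K$.

(1) For monic $q_n$, the modulus of the error behaves at infinity like $(2\pi)^{-1}|z|^{-2n-1}\int q_n^2\,d\mu$, while $e^{-G_n}\sim|2z|^{-2n}$. If (a) fails, then $4^n\int q_n^2\,d\mu\to0$ by Szeg\H{o}'s theorem, see \cite{Sz,Sim}. So the lower bound in (ii) fails.

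(2) Here $f(z)=F(z^2)$, with $F$ holomorphic at infinity. Substituting $z^2$ into the $j$-th Pad\'e pair of $F$ gives a Pad\'e pair of $f$ of index $2j+1$ whose denominator has degree at most $2j$. So $q_n$ vanishes at infinity for every odd $n$.

(3) Here $g=1$, $w^2=z^4-1$, and $f=1/(2w)+\beta/z$ with $\beta\ne0$. For $n=2j$, the function $\Psi_n$ is a constant multiple of $\varphi(z^2)^j$, and $M_n=|\varphi(z^2)|^j$. Let $T_j,U_j$ be the Chebyshev polynomials, so that
\[
T_j(z^2)/w=U_{j-1}(z^2)+\varphi(z^2)^{-j}/w.
\]
For even $j$, the function $q:=T_j(z^2)+2\beta\,T_{j-1}(z^2)/z$ is a polynomial, and
\[
qf=\tfrac12U_{j-1}(z^2)+\beta\,\frac{U_{j-2}(z^2)+q(z)}z+O(z^{-2j-1}).
\]
Since $U_{j-2}(0)+T_j(0)=0$, the middle term is a polynomial, and $q$ is a denominator of index $2j$. But
\[
\frac{q(z)}{\varphi(z^2)^j}\to\frac12+\frac\beta{z\varphi(z^2)},
\]
which is not constant. This contradicts (i), where $\ell_n$ and $\tilde\ell_n$ are constants.

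(4) Let $\operatorname{Im}\alpha>0>\operatorname{Im}\beta$ and $\epsilon>0$. For $n\ge2$, let $V_{2n}$ consist of $\epsilon\alpha$ twice, $\epsilon\beta$ twice, and points at infinity. The denominators are the polynomials of degree at most $n$ orthogonal to $1,\dots,t^{n-1}$ with respect to $\sigma/v_{2n}$. So some denominator vanishes at $z=2$ if
\[
\det[m_{i+j}]_{i,j=0}^{n-1}=0,\qquad m_j:=\int\frac{t^j(t-2)}{v_{2n}(t)}\,d\sigma(t).
\]
Fix $n$ and $\beta$, extend $\rho$ to $\R$ as a step function, and let $\epsilon\to0$. Locally uniformly in $\alpha$,
\[
\epsilon^{3-j}m_j\to2\ic\,c_j,\qquad c_j:=\int_\R\frac{t^j\rho(t)\,dt}{(t-\alpha)^2(t-\beta)^2},\qquad j=0,1,2.
\]
Also $m_3=O(|\log\epsilon|)$, and $m_j\to\int t^{j-4}(t-2)\,d\sigma$ for $j\ge4$. Multiply the first row and column of the matrix by $\epsilon^{3/2}$, and the second row and column by $\epsilon^{1/2}$. The limit matrix is block diagonal. Its lower block is non-singular, because $(t-2)\sigma$ has constant argument. Hence $\epsilon^4\det[m_{i+j}]$ tends to a non-zero constant multiple of $c_0c_2-c_1^2$.

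Passing from the basis $1,t$ to $t-\alpha,t-\beta$, we compute
\[
(\alpha-\beta)^2(c_0c_2-c_1^2)=\frac{\delta^2}{\alpha\beta}-\left(\frac{2\pi\ic+\delta\log(-\beta)-\delta\log(-\alpha)}{\alpha-\beta}\right)^2,
\]
with principal logarithms. This is not identically zero in $\alpha$, as one sees by letting $\alpha\to0$. It vanishes at $\alpha=-e^{-\eta}$, $\beta=-e^{\eta}$ if $0<\operatorname{Im}\eta<\pi/2$ and
\[
\sinh\eta=\eta+\pi\ic/\delta.
\]
Such an $\eta=x+\ic y$ exists. Indeed, on the curve $y=\arccos(x/\sinh x)$, $x>0$, the real parts of the two sides agree, and $\cosh x\sin y-y$ runs continuously from $0$ to $\infty$.

Fix $\beta=-e^\eta$. By Hurwitz's theorem we can choose $\epsilon_n\to0$ and $\alpha_n\to-e^{-\eta}$ so that the determinant vanishes for each $n\ge2$. Then some $q_n$ vanishes at $z=2$ for every such $n$, contrary to (ii).

It remains to check the scheme. Use the coordinate $\zeta=1/\varphi(z)$ on $\RS$ and put $\zeta_v:=1/\varphi(v)$. On $\bd=\{|\zeta|=1\}$,
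\[
\sg(\cdot,v)=\log|\zeta-\overline{\zeta_v}|-\log|\zeta-\zeta_v|.
\]
The points $\zeta_{\epsilon_n\alpha_n}$ and $\overline{\zeta_{\epsilon_n\beta}}$ are within $C\epsilon_n$ of each other and at least $c\epsilon_n$ away from the unit circle. Hence $\sg(\cdot,\epsilon_n\alpha_n)+\sg(\cdot,\epsilon_n\beta)$ is uniformly bounded on $\bd$, and $\Delta$ is symmetric with respect to the scheme. Near any point of $\Delta\setminus\{0\}$, the four finite interpolation points contribute a bounded amount to $G_n$. So every such point is a reflection point.\qed

\end{document}
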